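# A one-pass proof of the Judd–Odell non-distortion theorem for $\ell_1$- and $\ell_\infty$-trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Judd and Odell proved that every $\ell_1$-tree or $\ell_\infty$-tree of sufficiently large order has an almost isometric block subtree of prescribed order. We give a short, self-contained proof. One greedy rule labels the nodes of the given tree by $0,\dots,n-1$, and a lexicographic pigeonhole argument then finds the block subtree. No minimal trees, replacement trees or iteration are needed, and the two cases are treated together.

## 1. Introduction

James [5] proved that $\ell_1$ and $c_0$ are not distortable, together with a finite-dimensional version of this fact. Judd and Odell extended his result to the ordinal scale.

**Theorem** ([6, Theorem 1.1]). *Let $p\in\{1,\infty\}$, $K>1$, $\varepsilon>0$ and $1\le\alpha<\omega_1$. There is $\beta<\omega_1$ such that every $\ell_p$-$K$-tree $T$ with $o(T)\ge\beta$, on any Banach space, has a block subtree which is an $\ell_p$-$(1+\varepsilon)$-tree of order at least $\alpha$.*

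We prove this with the ordinal power $\beta=\alpha^n$, where $n$ is the least integer with $\theta^n\ge K$ and

$$
\theta=1+\varepsilon\quad(p=1),\qquad\qquad \theta=\frac{2+2\varepsilon}{2+\varepsilon}\quad(p=\infty).
$$

**Previous proofs.** Judd and Odell construct minimal trees $T_\alpha$ and replacement trees $T(\alpha,\beta)$ by transfinite recursion. Four transfinite inductions [6, Lemmas 3.3, 3.6, 3.7, 4.2] let them embed these in $T$ and extract blocks. James's argument then passes from order $\alpha^2$ and constant $K$ to order $\alpha$ and constant $\sqrt K$. Iteration gives $\beta=\alpha^{2^k}$ for $p=1$, where $(1+\varepsilon)^{2^k}\ge K$. The case $p=\infty$ is sketched in a remark.

The simplest later approach I know is Causey's [2], which is also used in [1]. It covers uncountable ordinals and dispenses with replacement trees. It still constructs minimal trees and proves their universal property by transfinite induction [2, Proposition 2.3]. A further transfinite induction gives a colouring dichotomy for trees whose order is a product of two ordinals [2, Lemma 3.1]. Causey and Doebele [3] develop the underlying "tree of trees" picture into a general Ramsey theorem.

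**What is new.** The contribution is the proof, specifically the labelling rule in Section 4.

- Nothing is constructed by transfinite recursion. The only fact used about the order of a tree is its description by rank functions.
- The constant drops from $K$ to $1+\varepsilon$ in one step, so block subtrees of block subtrees never occur.
- The labelling does not depend on $\alpha$. The block subtree and its isomorphism with a subtree of $T$ are read off from the labels.

The estimate in Lemma 1 is James's. The lexicographic device in Lemma 2 is familiar from signatures in the $\mu$-calculus [7] and progress measures for parity games [4]. Both lemmas are proved in full below.

## 2. Definitions

A *tree* on a Banach space $X$ is a countable set $T$ of nonempty finite sequences in $X$, called *nodes*. We write $s<t$ if $s$ is a proper initial segment of $t$. In that case $t-s$ denotes $t$ with the initial segment $s$ deleted. The empty sequence $\varnothing$ lies below every node. As in [6], a tree need not be closed under initial segments.

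A sequence $(x_i)_1^m$ of unit vectors is an *$\ell_p$-$K$-sequence* if there are $c,C>0$ with $C/c\le K$ such that

$$
c\|a\|_p\le\Big\|\sum a_ix_i\Big\|\le C\|a\|_p\qquad\text{for all scalars } a=(a_i)_1^m .
$$

Since $c\le1\le C$, we then have $c\ge1/K$ and $C\le K$. An *$\ell_p$-$K$-tree* is a tree whose nodes are $\ell_p$-$K$-sequences.

A tree $S$ is a *block subtree* of $T$ if there are $A\subseteq T$ and an order isomorphism $f:A\to S$ with the following property. If $t\in A$ has immediate predecessor $s$ in $A$, then $f(t)$ is $f(s)$ followed by a normalized block basis of $t-s$. For minimal $t\in A$, read $s=f(s)=\varnothing$. (Remark 3 explains this convention.)

Put $T^0=T$, obtain $T^{\xi+1}$ from $T^\xi$ by deleting its maximal nodes, and take intersections at limit ordinals. The *order* $o(T)$ is the least $\xi$ for which $T^\xi$ is empty, or $\infty$ if there is none. Equivalently:

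> **(R)** $o(T)\le\gamma$ if and only if there is a map $\varphi:T\to[0,\gamma)$ with $\varphi(s)>\varphi(t)$ whenever $s<t$.

Indeed, if $o(T)\le\gamma$, let $\varphi(t)$ be the $\xi$ with $t\in T^\xi\setminus T^{\xi+1}$. Conversely, any such $\varphi$ satisfies $\varphi\ge\xi$ on $T^\xi$, by induction on $\xi$, so $T^\gamma$ is empty.

Restricting such a map to a subset gives:

> **(M)** If $A\subseteq B$ and $o(B)<\infty$, then $o(A)\le o(B)$. The inequality is strict if some $b\in B$ lies strictly below every node of $A$.

For the second assertion, take $\varphi:B\to[0,o(B))$ as in (R) and note that $o(A)\le\varphi(b)<o(B)$.

## 3. Two lemmas

Fix $p,K,\varepsilon,\alpha,\theta,n$ as in Section 1, and an $\ell_p$-$K$-tree $T$. For a nonzero vector $y=\sum a_ix_i$ in the span of a node $(x_i)_1^m$, put $|y|=\|a\|_p$ and define its *weight* by

$$
w(y)=\frac{|y|}{\|y\|}\quad(p=1),\qquad\qquad w(y)=\frac{\|y\|}{|y|}\quad(p=\infty).
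$$

The weight is computed relative to the node. It does not change when the node is extended or when $y$ is rescaled. Each entry $x_i$ has weight $1$, and every weight is at most $K\le\theta^n$.

**Lemma 1** (James's estimate). *Let $(y_i)_1^k$ be a normalized block basis of a node, and let $\lambda>0$. Suppose that every $y_i$ has weight at least $\lambda$, and that every nonzero vector in their span has weight at most $\theta\lambda$. Then $(y_i)_1^k$ is an $\ell_p$-$(1+\varepsilon)$-sequence.*

*Proof.* Let $y=\sum b_iy_i$. If $p=1$, then $|y_i|\ge\lambda$, so

$$
\|b\|_1\ge\|y\|\ge\frac{|y|}{\theta\lambda}=\frac{\sum|b_i|\,|y_i|}{\theta\lambda}\ge\frac{\|b\|_1}{\theta}.
$$

If $p=\infty$, then $|y_i|\le1/\lambda$, so

$$
\|y\|\le\theta\lambda|y|=\theta\lambda\max_i|b_i|\,|y_i|\le\theta\|b\|_\infty .
$$

Choose $i$ with $|b_i|=\|b\|_\infty$. The same upper bound applies to $2b_iy_i-y$. Hence

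$$
\|y\|\ge2|b_i|-\|2b_iy_i-y\|\ge(2-\theta)\|b\|_\infty .
$$

Finally, $\theta/(2-\theta)=1+\varepsilon$. ∎

Given a labelling $L:T\to\{0,\dots,n-1\}$, define for $r\in T\cup\{\varnothing\}$ and $0\le j<n$

$$
A(r,j)=\{t\in T:\ t>r,\ \ L(t)=j,\ \text{ and } L(s)\le j\text{ for all } s\in T \text{ with } r<s<t\}.
$$

These are the nodes of label $j$ that can be reached from $r$ without meeting a larger label.

**Lemma 2.** *If $o(T)\ge\alpha^n$, then for every such labelling some $A(r,j)$ has order at least $\alpha$.*

*Proof.* Suppose not. Then

$$
\Phi(r)=\big(o(A(r,n-1)),\ \dots,\ o(A(r,0))\big)
$$

is an $n$-tuple of ordinals below $\alpha$. Ordered lexicographically, such tuples have order type $\alpha^n$, so we may regard $\Phi(r)$ as an ordinal below $\alpha^n$.

Let $t$ be an immediate successor of $r$ in $T\cup\{\varnothing\}$, and let $j=L(t)$. Then $A(t,i)\subseteq A(r,i)$ for every $i\ge j$. Moreover, $t$ belongs to $A(r,j)$ and lies strictly below all of $A(t,j)$. By (M), passing from $r$ to $t$ increases no coordinate with index $i>j$, and strictly decreases the coordinate with index $j$. So $\Phi(t)<\Phi(r)$.

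Thus $\Phi$ is strictly decreasing on $T\cup\{\varnothing\}$. By (R), $o(T)\le\Phi(\varnothing)<\alpha^n$, a contradiction. ∎

## 4. Proof of the theorem

Assume $o(T)\ge\alpha^n$.

**The labelling.** We define $L(t)$ by recursion on the length of $t$. For $j\ge1$, let $t_j$ be the longest node $s<t$ with $L(s)\ge j$, or $\varnothing$ if there is none. Put $E_j(t)=\operatorname{span}(t-t_j)$.

> Let $L(t)$ be the largest $j\ge1$ such that $E_j(t)$ contains a vector of weight greater than $\theta^j$. If there is no such $j$, let $L(t)=0$.

All weights are at most $\theta^n$, so $L(t)\le n-1$. By maximality,

$$
L(t)=j\quad\Longrightarrow\quad w\le\theta^{j+1}\ \text{ on } E_{j+1}(t)\setminus\{0\}. \tag{1}
$$

By Lemma 2, fix $A=A(r,j)$ with $o(A)\ge\alpha$. For $t\in A$, no node strictly between $r$ and $t$ has label greater than $j$. Hence

$$
t_{j+1}\le r\qquad(t\in A). \tag{2}
$$

It remains to write down a block subtree that is isomorphic to $A$ and has constant $1+\varepsilon$.

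**Case $j=0$.** Put $f(t)=t-r$ for $t\in A$. Deleting a common initial segment is an order isomorphism, and $f(A)$ is a block subtree of $T$. The entries of $f(t)$ have weight $1$. By (2) their span lies in $E_1(t)$, where all weights are at most $\theta$ by (1). So Lemma 1 applies to $f(t)$ with $\lambda=1$.

**Case $j\ge1$.** For each $s\in A$ choose a unit vector $y_s\in E_j(s)$ with $w(y_s)>\theta^j$.

These vectors can be chosen pairwise distinct. Indeed, $E_j(s)$ contains a vector of weight greater than $1$, so $s-s_j$ has at least two entries. The admissible choices therefore form a nonempty open subset of the unit sphere of a space of dimension at least two, and such a set is infinite. Since $A$ is countable, we may choose the $y_s$ one at a time without repetition.

For $t\in A$ put

$$
f(t)=(y_s)_{s\in A,\ s\le t},
$$

listed in increasing order of $s$. As the $y_s$ are distinct, $f(s)\le f(t)$ holds exactly when $s\le t$. If $s<t$ are in $A$, then $s\le t_j$, so $y_t\in\operatorname{span}(t-s)$. Thus $f(A)$ is a block subtree of $T$ isomorphic to $A$.

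Now let $s\le t$ be in $A$. By (2), $t_{j+1}<s$. Since $t_{j+1}$ is either empty or a node of label greater than $j$, it follows that $t_{j+1}\le s_j$. Hence

$$
y_s\in E_j(s)\subseteq E_{j+1}(t).
$$

By (1), all weights on the span of $f(t)$ are at most $\theta^{j+1}$. Its entries have weight greater than $\theta^j$. So Lemma 1 applies to $f(t)$ with $\lambda=\theta^j$.

In both cases $f(A)$ is a block subtree of $T$ and an $\ell_p$-$(1+\varepsilon)$-tree, and $o(f(A))=o(A)\ge\alpha$. ∎

## 5. Remarks

**1. The bound $\alpha^n$ cannot be lowered in general.** Let $p=1$ and $K=\theta^n$. Let $\alpha$ be finite and so large that $N=\alpha^n-1>K$. Choose $q\in(1,\infty)$ with $N^{1-1/q}=K$. The initial segments of the unit vector basis of $\ell_q^N$ form an $\ell_1$-$K$-tree of order $\alpha^n-1$. A normalized block basis of length $m\ge\alpha$ is isometrically equivalent to the basis of $\ell_q^m$. Its $\ell_1$-constant is therefore $m^{1-1/q}>K^{1/n}=1+\varepsilon$.

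**2. The same labelling gives James's infinite theorem.** Let $T$ consist of the initial segments of a normalized sequence equivalent to the basis of $\ell_1$ or $c_0$. Let $j$ be the largest label that occurs infinitely often, and take $r$ beyond all nodes with larger labels. Then $A(r,j)$ is an infinite chain. Section 4 turns it into an infinite block basis with constant $1+\varepsilon$.

**3. Minimal nodes of a block subtree.** For minimal $t\in A$ we allow $f(t)$ to be any normalized block basis of $t$. This is the convention used in Judd and Odell's proof: see the first vector chosen in [6, Lemma 4.2].

The wording of [6, Definition 2.4] asks in addition that $f(t)$ use only entries after the predecessor of $t$ in $T$. This cannot be intended, because it would make the theorem false. To see this, give $\ell_1([0,\beta))$ the norm $\max(\|x\|_\infty,\|x\|_1/2)$. The sequences $(e_{\xi_1},\dots,e_{\xi_m})$ with $\beta>\xi_1>\dots>\xi_m$ form an $\ell_1$-$2$-tree of order $\beta$. The extra requirement would force every node of a block subtree to begin with some $\pm e_\xi$. But $\|{\pm e_\xi}+y\|\le3/2$ for every unit vector $y$ supported away from $\xi$. So no node of length at least two could have constant below $4/3$.

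Our block subtree does satisfy the extra requirement when predecessors are taken in the subtree $\{t\in T:L(t)\ge j\}$.

## References

1. K. Beanland, R. Causey, D. Freeman and B. Wallis, *Classes of operators determined by ordinal indices*, J. Funct. Anal. 271 (2016); arXiv:1507.06285.
2. R. M. Causey, *Proximity to $\ell_p$ and $c_0$ in Banach spaces*, J. Funct. Anal. 269 (2015); arXiv:1502.05753.
3. R. M. Causey and C. Doebele, *A Ramsey theorem for pairs in trees*, arXiv:1805.02748.
4. M. Jurdziński, *Small progress measures for solving parity games*, STACS 2000, Lecture Notes in Comput. Sci. 1770, 290–301.
5. R. C. James, *Uniformly non-square Banach spaces*, Ann. of Math. 80 (1964), 542–550.
6. R. Judd and E. Odell, *Concerning the Bourgain $\ell_1$ index of a Banach space*, Israel J. Math. 108 (1998), 145–171; arXiv:math/9606209.
7. R. S. Streett and E. A. Emerson, *An automata theoretic decision procedure for the propositional mu-calculus*, Inform. and Comput. 81 (1989), 249–264.

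Statement numbers in [2] and [6] refer to the arXiv versions.
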